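# Sylvester–Kac Matrices with Closed Form Spectrum: Classification and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider families of finite Jacobi matrices whose recurrence coefficients are polynomials, of any degree, in the row index and the size, subject to the usual truncation condition. We prove that the eigenvalues have bounded algebraic degree only for the Krawtchouk and dual Hahn matrices. In particular, no other such family has integer eigenvalues, or eigenvalues given by a fixed formula in radicals. Nothing is assumed about eigenvectors or duality. For two-diagonal matrices whose squared entries are polynomial on even and on odd positions, the complete list consists of the three dual Hahn doubles of Oste and Van der Jeugt and one Krawtchouk double. The proof turns the arithmetic hypothesis into the algebraicity of a quantum period, which is then analysed with Wüstholz's analytic subgroup theorem and by reduction modulo primes. Applications concern test matrices, finite oscillators and spin chains.

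## 1 Introduction

The Sylvester–Kac matrix [12, 20] has zero diagonal, superdiagonal $[1,2,\dots,N]$ and subdiagonal $[N,\dots,2,1]$. Its entries are polynomials in the position and the size, and its eigenvalues are the integers $-N,-N+2,\dots,N$. This combination has made it a standard test matrix [5], and has prompted a long search for other matrices of the same kind. The purpose of this paper is to show where that search ends.

Let $b(n)=b(n,N)$ and $u(n)=u(n,N)$ be real polynomials in $n$ and $N$, and put

$$
T_N=\begin{pmatrix} b(0)&\sqrt{u(1)}&&\\ \sqrt{u(1)}&b(1)&\ddots&\\ &\ddots&\ddots&\sqrt{u(N)}\\ &&\sqrt{u(N)}&b(N)\end{pmatrix}. \tag{1.1}
$$

Any tridiagonal matrix with diagonal $b(n)$ and off-diagonal products $u(n)$ has the same eigenvalues. We call $(T_N)$ a *polynomial family* if, for all large $N$,

$$
u(0)=u(N+1)=0,\qquad u(n)>0\quad\text{for real } 1\le n\le N. \tag{1.2}
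$$

The first condition is the truncation condition for a finite system of orthogonal polynomials.

We say that the family has *closed form spectrum* if there are a finitely generated field $K\subset\mathbb C$ and an integer $d$ such that, for all large $N$, every eigenvalue of $T_N$ has degree at most $d$ over $K$. This holds if the eigenvalues are integers. It also holds if they are given by finitely many expressions in radicals, or any algebraic functions, of $N$ and some integer labels.

Our main result, Theorem 5, is that **a polynomial family has closed form spectrum if and only if it consists of Krawtchouk or dual Hahn matrices**, up to scale and shift. Thus either all eigenvalues are at most quadratic over the field of coefficients, or their degrees are unbounded.

Let us place this among earlier results. Askey [2], Holtz [9], and Chu and Wang [4] evaluated determinants of Sylvester type attached to the finite hypergeometric orthogonal polynomials. Many further examples are surveyed in [7]. Oste and Van der Jeugt [18] obtained three two-diagonal extensions of the Sylvester–Kac matrix by classifying the ways in which two sets of dual Hahn polynomials can be combined. Contiguity relations of this kind were later classified for the finite families of the Askey scheme in [6]. These classifications start inside the Askey scheme. Leonard's theorem [16] characterizes the scheme itself, but it assumes a second tridiagonal operator. We are not aware of an earlier converse that starts from the eigenvalues alone, even for integer eigenvalues. The nearest analogue known to us is in classical mechanics, where Chalykh and Veselov [3] determined the rational isochronous potentials.

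Section 2 recalls the two examples. Section 3 shows that a closed form spectrum makes a certain formal period algebraic. Section 4 reduces the problem to two cases, and Section 5 excludes them. In Section 6 we deduce that the list of [18], with one Krawtchouk double added, is complete among two-diagonal matrices with parity-dependent polynomial data. Section 7 treats finite oscillators and spin chains. The semiclassical construction is in Appendix A.

## 2 Introductory examples

The *Krawtchouk matrices* are given by

$$
b(n)=b_0+b_1n,\qquad u(n)=v\,n(N+1-n). \tag{2.1}
$$

By [14, Section 9.11] their eigenvalues are
$$b_0+\tfrac12b_1N+\big(k-\tfrac N2\big)\sqrt{b_1^2+4v},\qquad k=0,\dots,N.$$
The Sylvester–Kac matrix has $b=0$ and $v=1$.

The *dual Hahn matrices* are given by

$$
\begin{gathered}
b(n)=b_*+A(n)+C(n),\qquad u(n)=A(n-1)C(n),\\
A(n)=c\,(n+\gamma+1)(N-n),\qquad C(n)=c\,n(N+\delta+1-n).
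\end{gathered}\tag{2.2}
$$

Their eigenvalues are $b_*+c\,k(k+\gamma+\delta+1)$, $k=0,\dots,N$ [14, Section 9.6]. The corresponding factorization of the determinant is a polynomial identity, so it holds for all complex parameters. In both examples the parameters may depend on $N$.

The two examples share the property

$$
\deg_n b\le2,\qquad \deg_n\big(b(n)^2-4u(n+\tfrac12)\big)\le2. \tag{2.3}
$$

In other words, $y^2=(E-b(n))^2-4u(n+\frac12)$ is a conic in the $(n,y)$-plane for every $E$.

Conversely, let a polynomial family satisfy (2.3). If $\deg_nb\le1$, then $\deg_nu\le 2$ and we have (2.1). Otherwise write $b=-2cn^2+\cdots$, so that $u=c^2n^4+\cdots$. Call the two remaining zeros of $u$ respectively $-\gamma$ and $N+\delta+1$. Then $u$ has the form (2.2). Condition (2.3) fixes the linear coefficient of $b$, so $b$ has the form (2.2) too. In both cases the eigenvalues of $T_N$ have degree at most 2 over the field of coefficients.

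Is there a family with closed form spectrum for which (2.3) fails? In the next three sections we assume that there is one, and reach a contradiction.

## 3 From the spectrum to an algebraic period

*Reduction to algebraic coefficients.* Let $K_0$ be the field generated by the coefficients of $b$ and $u$. We may assume $K\supset K_0$. Since $K$ is finite over a purely transcendental extension of $K_0$, the eigenvalues have bounded degree over $K_0$.

Let $S$ be the integral closure in $K_0$ of the $\mathbb Q$-algebra generated by the coefficients. It is finitely generated, and it contains the coefficients of all monic factors over $K_0$ of $\det(E-T_N)$. So every homomorphism $S\to\mathbb R$ preserves the bound on the degrees. Those for which (1.2) holds and (2.3) fails form a non-empty semialgebraic set defined over $\mathbb Q$, and such a set has a point with real algebraic coordinates.

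Hence we may assume that $b$ and $u$ have algebraic coefficients and that all eigenvalues have degree at most $d$ over $\mathbb Q$. After subtracting a scalar matrix we may also assume $b(0,N)=0$.

*Scales.* For rational $\rho\ge1$, give $n$ the weight $\rho$ and $N$ the weight 1. Put $w(\rho)=\max(\deg b,\frac12\deg u)$, using weighted degrees. This function is convex and piecewise linear. *At scale $\rho$* we write

$$
n=N^\rho x,\quad E=N^{w(\rho)}\varepsilon,\quad h=N^{-\rho},\quad B=N^{-w(\rho)}b,\quad U=N^{-2w(\rho)}u.
$$

Then $B$ and $U$ are polynomials in $x$ and a small variable $N^{-1/m}$. Let $B_\rho(x)$ and $U_\rho(x)$ be their limits as $N\to\infty$, and put

$$
D_\rho=(\varepsilon-B_\rho)^2-4U_\rho .
$$

If $U_\rho\neq0$ then $\deg U_\rho\ge2$, because $n(N+1-n)$ divides $u$. If $U_\rho=0$ then $B_\rho$ is not constant, because it is non-zero and vanishes at 0.

*Periods.* The scaled ratio $z$ of consecutive terms of a solution of the monic three-term recurrence satisfies, together with $g=\partial_\varepsilon\log z$,

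$$
\begin{aligned}
z(x-h)\big(\varepsilon-B(x)-z(x)\big)&=U(x),\\
z(x)g(x)-\big(\varepsilon-B(x)-z(x)\big)g(x-h)&=1 .
\end{aligned}\tag{3.1}
$$

Choose a branch $y=\sqrt{D_\rho}$. Then (3.1) has a unique solution in formal power series in the small variable with leading terms
$$z_0=\tfrac12(\varepsilon-B_\rho+y),\qquad g_0=1/y.$$
Each step of the recursion divides only by $y$. So all coefficients are holomorphic in $x$, and in any parameters, wherever $y\ne0$. The same is true with several small variables. By uniqueness, the solution is compatible with rescalings, with substitutions, and with Taylor expansion in a parameter.

A *cycle* at scale $\rho$ is a positively oriented Jordan curve $\mathcal C$ in the $x$-plane that avoids the zeros of $D_\rho$ and surrounds exactly two of them, counted with multiplicity, together with a branch of $y$ on it. Here $\varepsilon$ ranges over a small disc. If $U_\rho=0$ we require $y=\varepsilon-B_\rho$. The *quantum period* of the cycle is the formal series

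$$
\Pi=\frac1{2\pi i}\oint_{\mathcal C}g\,dx=\Pi_0(\varepsilon)+\cdots,\qquad \Pi_0=\frac1{2\pi i}\oint_{\mathcal C}\frac{dx}{y}.
$$

We call the cycle *algebraic* if $\Pi_0\not\equiv0$ and $\Pi$ is algebraic over $\overline{\mathbb Q}(\varepsilon,N)$.

The link with the spectrum is the following Bohr–Sommerfeld rule, proved in Appendix A. Put $q=N^{-1/2}$.

**Proposition 1.** *There are a rational number $\sigma_0$, a formal series $\Lambda(\sigma,q)=\sum_j\Lambda_j(\sigma)q^j$ with coefficients holomorphic in a fixed neighbourhood of $\sigma_0$, and a cycle at scale 1 for $\varepsilon$ near $\Lambda_0(\sigma_0)$, with the following properties.*

1. *For integers $k,N$ with $N$ large and $k/N$ near $\sigma_0$, the matrix $N^{-w(1)}T_N$ has an eigenvalue $\varepsilon_{k,N}$ such that $\varepsilon_{k,N}=\sum_{j<J}\Lambda_j(k/N)q^j+O(q^J)$ for every $J$, uniformly in $k$.*
2. *One has $\Pi(\Lambda(\sigma,q),q)\,\partial_\sigma\Lambda(\sigma,q)=\pm1$. In particular $\Lambda_0'(\sigma_0)\ne0$ and $\Pi_0\not\equiv0$.*

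*An auxiliary polynomial.* We now show that $\Lambda$ is algebraic. We use the Thue–Siegel method, much as it is used to count algebraic values of analytic functions [17].

Put $\xi=\sigma-\sigma_0$ and regard $\Lambda$ as an element of $\mathbb C[[\xi,q]]$. For large $R$, let $\Sigma_R$ be the set of points $(\xi,q,\varepsilon_{k,N})$ with
$$\xi=k/N-\sigma_0,\qquad |\xi|\le1/R,\qquad R^2\le N\le4R^2 .$$
Let $P\in\mathbb Z[\xi,q,\varepsilon]$ have degree at most $L$ in each variable, and let $\|P\|$ be the largest modulus of its coefficients. Put $\hat P=P(\xi,q,\Lambda)$, and let $\hat P_{<J}$ be the part of $\hat P$ of total degree less than $J$. At each point of $\Sigma_R$,

$$
P=\hat P_{<J}+O(\|P\|R^{-J}), \tag{3.2}
$$

with a constant that does not depend on $P$ or $R$ once $L$ and $J$ are fixed.

A fixed integer multiple of each eigenvalue of $T_N$ is an algebraic integer, and its conjugates are bounded by a fixed power of $N$. The value of $P$ at a point of $\Sigma_R$ has degree at most $2d$. Clearing denominators and taking the norm, we find for large $R$ that this value satisfies

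$$
P=0\qquad\text{or}\qquad |P|\ge\|P\|^{-2d}R^{-C_0L}, \tag{3.3}
$$

where the integer $C_0$ is independent of $L$.

Put $\ell=C_0+1$, $\alpha=2\ell^3+1$ and $I=\ell L$. Fix $L$ so large that
$$\alpha L^3>2I^2(\alpha+I),\qquad L>(2d+1)\alpha .$$
Consider the property

$$
(*_R)\qquad \|P\|\le R^\alpha,\quad\text{and all coefficients of }\hat P_{<I}\text{ have modulus at most }R^{-I}.
$$

These coefficients are at most $I^2$ fixed complex linear forms in more than $L^3$ integer unknowns. By the first inequality and the box principle, for each large $R$ some $P\ne0$ satisfies $(*_R)$.

Suppose $(*_R)$ holds. By (3.2), $P=O(R^{\alpha-I})$ on $\Sigma_R$. By (3.3) and the second inequality, $P$ vanishes on $\Sigma_R$. Now the points $(R\xi,Rq)$ become dense in $[-1,1]\times[\frac12,1]$ as $R\to\infty$. So (3.2) shows, for each fixed $J$ and large $R$, that

$$
\text{the coefficients of }\hat P\text{ of degree }j<J\text{ are }O(\|P\|R^{j-J}). \tag{3.4}
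$$

Taking $J=\alpha+2I+1$, we see that $(*_R)$ implies $(*_{2R})$ once $R$ exceeds a bound independent of $P$. Hence one fixed $P\neq0$ satisfies $(*_R)$ for arbitrarily large $R$. Letting $R\to\infty$ in (3.4) gives $\hat P=0$.

So $\Lambda$ and $\partial_\sigma\Lambda$ are algebraic over $\mathbb Q(\sigma,q)$. The substitution $\varepsilon=\Lambda(\sigma,q)$ is invertible, so $\sigma$ is algebraic over $\mathbb Q(\varepsilon,q)$. Part 2 of Proposition 1 now gives the following.

**Proposition 2.** *There is an algebraic cycle at scale 1.*

## 4 Transcendence and change of scale

We use the analytic subgroup theorem of Wüstholz [21], in the form given in [10, Chapter 6]. Let $G$ be a connected commutative algebraic group over $\overline{\mathbb Q}$, and let $\mathfrak b$ be a $\overline{\mathbb Q}$-subspace of its Lie algebra. If $v\in\mathfrak b\otimes\mathbb C$ and $\exp v\in G(\overline{\mathbb Q})$, then there is a connected algebraic subgroup $H$ with $v\in\operatorname{Lie}H\otimes\mathbb C$ and $\operatorname{Lie}H\subset\mathfrak b$.

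Let $\omega$ be a holomorphic differential on a smooth projective curve, both defined over $\overline{\mathbb Q}$. Suppose $\oint_{\mathcal C}\omega=2\pi i\alpha$ with $\alpha$ algebraic. Apply the theorem to
$$G=\operatorname{Jac}\times\mathbb G_m,\qquad v=(\mathcal C,2\pi i),\qquad \mathfrak b=\ker(\omega-\alpha\,dt/t).$$
The group $H$ maps onto $\mathbb G_m$, so it is not complete. Its projection to the Jacobian therefore has infinite kernel, which means $H\supset\{0\}\times\mathbb G_m$. This forces $\alpha=0$. We have obtained a known consequence of Wüstholz's theorem.

**Proposition 3.** *For a holomorphic differential $\omega$ defined over $\overline{\mathbb Q}$, the number $\frac1{2\pi i}\oint\omega$ is zero or transcendental.*

*Two types.* Suppose there is an algebraic cycle at scale $\rho_0$. Then $\Pi_0$ is algebraic over $\overline{\mathbb Q}(\varepsilon)$. So it takes a non-zero algebraic value at all but finitely many algebraic $\varepsilon$.

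If $U_{\rho_0}\neq0$, then $D_{\rho_0}$ has simple zeros for all but finitely many $\varepsilon$. Indeed, a multiple zero requires $\varepsilon$ to be a value of $B_{\rho_0}$ at a zero of $U_{\rho_0}$, or a critical value of $B_{\rho_0}\pm2\sqrt{U_{\rho_0}}$. If $\deg_xD_{\rho_0}\ge3$, the form $dx/y$ would then be holomorphic, contrary to Proposition 3.

Put $a=\max(\deg B_{\rho_0},\frac12\deg U_{\rho_0})$, which is the right slope of $w$ at $\rho_0$. Let $\beta$ be the coefficient of $x^a$ in $B_{\rho_0}$ and $\upsilon$ that of $x^{2a}$ in $U_{\rho_0}$. Two possibilities remain.

* **Type I:** $U_{\rho_0}\ne0$ and $\deg_xD_{\rho_0}=2$. Then $\upsilon\ne0$, and either $a=1$ and $\beta^2\ne4\upsilon$, or $a=2$ and $\beta^2=4\upsilon$. The cycle can be deformed into a large circle.
* **Type II:** $U_{\rho_0}=0$. Then $\upsilon=0$ and $\beta\ne0$. For generic $\varepsilon$ the cycle can be deformed into a small circle around a simple zero of $\varepsilon-B_{\rho_0}$.

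In both types the cycle can be continued along a path $\varepsilon\to\infty$ that avoids finitely many points. The algebraic equation for $\Pi$ persists, coefficient by coefficient. In the variable $\hat x=x/\varepsilon^{1/a}$, the polynomial $D_{\rho_0}/\varepsilon^2$ tends to

$$
D_*=(1-\beta\hat x^a)^2-4\upsilon\hat x^{2a}.
$$

This is a quadratic in Type I, and the square of a polynomial with simple zeros in Type II. So for large $\varepsilon$ the cycle is a fixed circle $\mathcal C_*$ in the $\hat x$-plane, surrounding exactly two zeros of $D_*$. A residue computation gives $\oint_{\mathcal C_*}d\hat x/\sqrt{D_*}\neq0$.

*Passing to the next scale.* Let $\rho_1\le\infty$ be maximal such that $w(\rho)=a\rho+w_0$ between $\rho_0$ and $\rho_1$. Substitute $n=t\hat x$ and $E=N^{w_0}t^a$, and scale the recurrence by $E$. This gives (3.1) with $1$, $b/E$, $u/E^2$, $1/t$ in place of $\varepsilon$, $B$, $U$, $h$. Every monomial $t^iN^j$ that occurs satisfies $i\rho+j\le0$ for all $\rho$ between $\rho_0$ and $\rho_1$. For a sufficiently divisible $m$, define $\lambda$ and $\mu$ by

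$$
\lambda^m=N^{\rho_0}/t,\qquad \mu^m=\begin{cases}t/N^{\rho_1},&\rho_1<\infty,\\ 1/N,&\rho_1=\infty.\end{cases}
$$

Then $b/E$ and $u/E^2$ are polynomials in $\hat x,\lambda,\mu$, and $1/t$ is a monomial divisible by $\lambda\mu$. At $\lambda=\mu=0$ the discriminant is $D_*$. So $\mathcal C_*$ has a period $\Pi_*\in\mathbb C[[\lambda,\mu]]$ with non-zero constant term.

Because $\mu$ divides $1/t$, the series $\Pi_*$ is also a series in $\mu$ whose coefficients are holomorphic in a fixed $\lambda$-disc. By uniqueness it is, up to a monomial factor, the period at scale $\rho_0$ with $\varepsilon=\lambda^{-ma}$. Hence $\Pi_*$ is algebraic over $\overline{\mathbb Q}(\lambda,\mu)$.

Because $\lambda$ divides $1/t$, the same $\Pi_*$ is a series in $\lambda$ whose coefficients are holomorphic in a fixed $\mu$-disc. If $\rho_1<\infty$ it is, up to a monomial factor, the period of a cycle at scale $\rho_1$ with $\varepsilon=\mu^{ma}$. That cycle is therefore algebraic. The condition on the branch of $y$ is respected, since $U_{\rho_1}=0$ is possible only after Type II.

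Starting from Proposition 2 and repeating this step finitely often, we may assume $\rho_1=\infty$.

*The last scale.* Now $a=\max(\deg_nb,\frac12\deg_nu)$. Since (2.3) fails, $a\ge2$. Write $b=b_an^a+\cdots$ and $u=u_{2a}n^{2a}+\cdots$, where $b_a$ and $u_{2a}$ are polynomials in $N$. At $\lambda=0$ the discriminant is

$$
(1-N^{-w_0}b_a\hat x^a)^2-4N^{-2w_0}u_{2a}\hat x^{2a},
$$

and its period $\Pi_*(0,\mu)$ is non-zero and algebraic over $\overline{\mathbb Q}(\mu)$.

If $u_{2a}\neq0$, this discriminant has simple zeros for small $\mu\ne0$. By Proposition 3 it has degree 2. So $a=2$, $b_2^2=4u_4$, and we are in Type I. If $u_{2a}=0$, we are in Type II.

Finally, fix a large integer $N$. This fixes $\mu$ and turns $\Pi_*$ into a series in $1/t$. For all but finitely many $N$ the degrees in $n$ are unchanged and the algebraic equation remains non-trivial. After rescaling $E$ by a constant, we arrive at the following statement, from which $N$ has disappeared.

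**Proposition 4.** *There are $b,u\in\overline{\mathbb Q}[n]$, with $u=u_en^e+\cdots$ and $u_e\neq0$, such that the period $\Pi\in\mathbb C[[1/t]]$ obtained from $n=tx$, $E=t^a$, $h=1/t$ is algebraic over $\overline{\mathbb Q}(t)$, in one of two cases.*

* **Case A:** *$b=n^a+\cdots$, $a\ge2$ and $e<2a$. The cycle is a small circle around an $a$th root of unity, with $y=1-x^a$.*
* **Case B:** *$a=2$, $b=-2n^2+b_1n+b_0$, $u=n^4+u_3n^3+\cdots$, and $\eta=-(b_1+u_3+2)\ne0$. The cycle is a large circle, with $y^2=1+4x^2$.*

In Case B, $4\eta$ is the coefficient of $n^3$ in $b(n)^2-4u(n+\frac12)$. It is non-zero because (2.3) fails.

## 5 Reduction modulo primes: classification

In the two remaining cases the leading curve has no holomorphic differentials, so Proposition 3 does not apply directly. We recover a curve of positive genus by multiplying $p$ consecutive transfer matrices modulo $p$. This is in the spirit of Kontsevich and Odesskii [15], who relate $p$-determinants to monodromy exponents. The expression $k^p-k$ below is familiar from the theory of $p$-curvature, see for instance [8].

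In Case A, let $\mathcal C_1,\dots,\mathcal C_a$ be small circles around the $a$th roots of unity $\zeta_1,\dots,\zeta_a$. In Case B, let $\mathcal C_1$ be the large circle with $y\sim-2x$, and put $\zeta_1=1$. The substitutions $t\to\zeta t$ with $\zeta^a=1$ permute the cycles in Case A and the two branches in Case B. So all the periods $\Pi_j$ of the $\mathcal C_j$ are algebraic. Define

$$
k_j(t)=\frac t{2\pi i}\oint_{\mathcal C_j}x\,\frac{dz}z=\zeta_jt+\text{const}+r_j(t),\qquad r_j\in t^{-1}\overline{\mathbb Q}[[t^{-1}]].
$$

Differentiating with respect to $E$ at fixed $n$ and integrating by parts gives $k_j'(t)=-a\Pi_j$. Hence each $r_j$ satisfies a linear differential equation with coefficients in $\overline{\mathbb Q}[t]$.

*Step 1: a family of curves.* Consider the curves

$$
Z+\frac{u_eX^e}Z=\Delta(X),\qquad \Delta=\begin{cases}-X^a+c_1X^{a-1}+\dots+c_a&\text{in Case A},\\ 2X^2+\eta X+c_2&\text{in Case B}.\end{cases} \tag{5.1}
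$$

There are as many free coefficients $c_l$ as cycles. Let $s$ be large, let $c_a/s^a$ be close to 1, and let the other $c_l/s^l$ be close to 0. On $s\mathcal C_j$ take the branch with $Z/s^a$ close to $z_0(X/s)$, and put

$$
\kappa_j=\frac1{2\pi i}\oint_{s\mathcal C_j}X\,\frac{dZ}Z .
$$

The quotients $\kappa_j/s$ are holomorphic functions of $1/s$ and the $c_l/s^l$. At $1/s=0$ they are the zeros of the rescaled polynomial $\Delta$ in Case A, and $\sqrt{c_2/s^2}$ in Case B. By the inverse function theorem,

$$
c_l=s^l\,\mathcal E_l\Big(\big(\kappa_j/s-\zeta_j\big)_j,\ 1/s\Big) \tag{5.2}
$$

with convergent power series $\mathcal E_l$.

All integrals here are termwise residues of Laurent series in $\xi$, where $\xi=x-\zeta_j$ in Case A and $\xi=1/x$ in Case B. The recursions and the inversion divide only by finitely many fixed numbers. So $z$, $k_j$ and $\mathcal E_l$ have coefficients in one ring $\mathcal O$, obtained from the integers of a number field by inverting one element.

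We claim that

$$
\text{for some } l,\ \text{ the Laurent series } s^l\mathcal E_l(0,1/s)\ \text{ is not a polynomial in } s. \tag{5.3}
$$

Suppose all of them are polynomials. They then define $\Delta\in\overline{\mathbb Q}[X,s]$ with $\kappa_j=\zeta_js$ for large $s$. Put $Y=2Z-\Delta$, so that $Y^2=\Delta^2-4u_eX^e$. Differentiation gives

$$
\frac1{2\pi i}\oint_{s\mathcal C_j}\frac{\partial_s\Delta\,dX}Y=-\zeta_j. \tag{5.4}
$$

In Case A, each of the equations $\Delta=\pm2\sqrt{u_eX^e}$ has one root inside each $s\mathcal C_j$. So $Y^2$ has $2a$ simple zeros. Summing (5.4) over $j$ shows that the residue at infinity vanishes, so $\deg_X\partial_s\Delta\le a-2$. In Case B, $Y^2=(\eta X+c_2)(4X^2+\eta X+c_2)$ is a cubic with simple zeros, and $\partial_s\Delta$ does not depend on $X$.

In both cases the differential in (5.4) is holomorphic. For algebraic $s$ this contradicts Proposition 3, and (5.3) is proved.

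*Step 2: the curve modulo $p$.* Enlarge $\mathcal O$ so that it contains the zeros of $u$. Reduce modulo one of its infinitely many primes with residue field $\mathbb F_p$, with $p$ large. The transfer matrix
$$\mathcal M(n)=\begin{pmatrix}E-b(n)&-u(n)\\1&0\end{pmatrix}$$
sends $(z(n-1),1)^T$ to $z(n-1)\,(z(n),1)^T$, where $z(n)$ denotes the unscaled solution. The shift $n\to n+1$ has order $p$. Therefore
$$Z=\prod_{i=0}^{p-1}z(n+i)$$
is an eigenvalue of $\mathcal M(n+p-1)\cdots\mathcal M(n)$.

Put $X=n^p-n$. The determinant of this product is $u_eX^e$, because $u$ splits over $\mathbb F_p$. Its trace $\Delta$ is shift invariant, so it lies in $\mathbb F_p[X,E]$. Give $n$ the weight 1 and $E$ the weight $a$. The leading form of $\Delta$ is the trace of the $p$th power of a single matrix, and hence it is the $p$th power of the leading form of $E-b(n)$. So
$$\Delta=\text{const}\cdot X^a+c_1X^{a-1}+\dots+c_a,$$
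with the same constant as in (5.1). The $c_l$ are *polynomials* in $t$, with $c_a=t^{ap}+\cdots$ and $\deg c_l<lp$ for $l<a$.

In Case B we must also check that $c_1=\eta$. The equation $z(n)+u(n)/z(n-1)=E-b(n)$ has another formal solution
$$n^2v(n),\qquad v=1+\sqrt\eta\,n^{-1/2}+\cdots,$$
in powers of $n^{-1/2}$. Indeed, its leading part reads $v+1/v-2=\eta/n+\cdots$, and each later coefficient is found by dividing by $2\sqrt\eta$. Put $W=\prod_iv(n+i)$. The series $\prod_iv(n+i\theta)$ is invariant under $\theta\to j\theta$ for $j\in\mathbb F_p^\times$, so it involves only powers of $\theta^{p-1}$. Hence $W=v^p+O(n^{1-p})$. As $X^2W$ is an eigenvalue of the same matrix product,

$$
\Delta=X^2(W+W^{-1})=2X^2+X^2(W-1)^2/W=2X^2+\eta X+\cdots .
$$

Thus $Z$ satisfies (5.1) in both cases.

*Step 3: its periods.* Take $s=t^p-t$. Modulo $h$ we have $X/s\equiv x^p$ and $Z/s^a\equiv z_0(x)^p=z_0(x^p)$. By uniqueness, $Z$ is the reduction of the series of Step 1, evaluated at the polynomials $c_l$. We claim that

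$$
\kappa_j=k_j^p-k_j=k_j(t^p)-k_j(t). \tag{5.5}
$$

Both sides of the first equality make sense with any unit of $\mathbb F_p((\xi))[[h]]$ in place of $z$. Modulo a given power of $h$ they depend on only finitely many of its coefficients. So we may replace $z$ by a Laurent polynomial in $\xi$ over $\mathbb F_p[h]$, and factor it over an algebraic closure of $\mathbb F_p((h))$.

Then $k_j$ is the sum of the zeros minus the sum of the poles $n=\alpha$ that lie inside the cycle. Here "inside" means $|h\alpha-\zeta_j|<1$ in Case A and $|h\alpha|\le1$ in Case B, for the $h$-adic absolute value. Passing from $z$ to $Z$ replaces $n-\alpha$ by $X-(\alpha^p-\alpha)$. Moreover, $\alpha^p-\alpha$ is inside $s\mathcal C_j$ exactly when $\alpha$ is inside $t\mathcal C_j$. Since $\alpha\mapsto\alpha^p-\alpha$ is additive, (5.5) follows.

Fix $l$ as in (5.3). In characteristic zero, with independent variables $t$ and $\tau$, define

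$$
G(t,\tau)=(\tau-t)^l\,\mathcal E_l\bigg(\Big(\frac{r_j(\tau)-r_j(t)}{\tau-t}\Big)_j,\ \frac1{\tau-t}\bigg).
$$

This series does not depend on $p$. By (5.2) and (5.5),

$$
G(t,t^p)\ \text{ reduces to a polynomial in } t \text{ at infinitely many primes.} \tag{5.6}
$$

*Step 4: separating $t$ from $t^p$.* Expand $G=\sum_{m\ge-l}f_m(t)\tau^{-m}$. Each $f_m$ is a polynomial in $t$ and the $r_j(t)$, and $f_m=O(t^{m+l})$. Solutions of linear differential equations with polynomial coefficients form an algebra. So some non-zero operator $\mathcal D\in\overline{\mathbb Q}[t][\partial_t]$ annihilates $f_{-l},\dots,f_0$. We may assume that its coefficients lie in $\mathcal O$.

Modulo $p$, the operator $\mathcal D$ commutes with $t^p$. Hence

$$
\mathcal D\big(G(t,t^p)\big)=\sum_{m\ge1}(\mathcal Df_m)\,t^{-pm},\qquad \mathcal Df_m=O(t^{m+C}),
$$

with $C$ independent of $m$ and $p$. The left side is a polynomial by (5.6). For large $p$ the right side contains only negative powers of $t$. So both sides vanish.

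If some $\mathcal Df_m$ were non-zero in characteristic zero, take the least such $m$. For large $p$ its leading term survives the reduction and dominates all later terms, which is impossible. Therefore $\mathcal DG=0$ in characteristic zero.

*Step 5: the contradiction.* Split $G=\sum_{\nu\le l}G_\nu$ into components homogeneous in $(t,\tau)$. Each $G_\nu$ is a rational function. The quotients $(r_j(\tau)-r_j(t))/(\tau-t)$ are power series in $1/t$ and $1/\tau$ without constant term. So if $s^\nu$ occurs in $s^l\mathcal E_l(0,1/s)$ with $\nu<0$, then $G_\nu$ has a pole of order exactly $-\nu$ along $\tau=t$. By (5.3) some component has such a pole. Let $\nu$ be maximal such that $G_\nu$ has a pole along $\tau=t$.

After multiplication by a power of $t$, write $\mathcal D=\sum_{i\ge0}t^{-i}Q_i(t\partial_t)$, with polynomials $Q_i$ and $Q_0\neq0$. The component of degree $\nu$ of $\mathcal DG=0$ is

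$$
Q_0(t\partial_t)G_\nu=-\sum_{i\ge1}t^{-i}Q_i(t\partial_t)G_{\nu+i}.
$$

The right side is regular along $\tau=t$. On the left, $Q_0(t\partial_t)$ raises the order of the pole by exactly $\deg Q_0$. This contradiction excludes both cases of Proposition 4.

Together with Section 2, we have proved the classification.

**Theorem 5.** *For a polynomial family (1.1), (1.2) the following are equivalent.*

1. *The family has closed form spectrum.*
2. *One has $\deg_nb\le2$ and $\deg_n\big(b(n)^2-4u(n+\frac12)\big)\le2$.*
3. *For all large $N$, $T_N$ is a Krawtchouk matrix (2.1) or a dual Hahn matrix (2.2).*

*In that case every eigenvalue has degree at most 2 over the field generated by the coefficients of $b$ and $u$.*

## 6 First application: two-diagonal test matrices

Theorem 5 decides by inspection whether a polynomial family gives test matrices with closed form spectrum. For example, the family $b=0$, $u=n^2(N+1-n)^2$ does not. Nor does the Sylvester–Kac matrix after adding a diagonal that is polynomial in $n$ of degree at least 2.

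We now turn to the class of matrices that arises from doubling dual Hahn polynomials in [18]. Let $M$ be symmetric and tridiagonal of order $2N+1$ or $2N+2$, with zero diagonal and off-diagonal entries $M_0,M_1,\dots$. Suppose that

$$
M_{2n}^2=A(n),\qquad M_{2n-1}^2=C(n), \tag{6.1}
$$

where $A$ and $C$ are real polynomials in $n$ and $N$ of any degree. For large $N$ we assume that they are positive on the real intervals spanned by the values of $n$ that occur. We also assume the truncation conditions: $C(0)=0$, together with $A(N)=0$ for odd order and $C(N+1)=0$ for even order.

The restriction of $M^2$ to the even indices is a polynomial family with
$$b(n)=A(n)+C(n),\qquad u(n)=A(n-1)C(n).$$
It has closed form spectrum exactly when $M$ does.

Assume (2.3). If $A$ or $C$ had degree at least 3 in $n$, then both would, and $\deg_nu\ge6$. So both have degree at most 2. The coefficient of $n^4$ in $b(n)^2-4u(n+\frac12)$ is the square of the difference of their quadratic coefficients. When it vanishes, so does the coefficient of $n^3$. Thus (2.3) is equivalent to

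$$
\deg_nA\le2,\qquad \deg_nC\le2,\qquad\deg_n(A-C)\le1. \tag{6.2}
$$

For odd order, the common quadratic coefficient may be zero, negative or positive. For even order, $C$ is a positive multiple of $n(N+1-n)$. Factoring $A$ and $C$ in these four situations gives the following list.

**Theorem 6.** *The matrices (6.1) have closed form spectrum if and only if, for all large $N$ and up to a positive factor, they belong to one of four cases. The parameters $0<\alpha<1$ and $\gamma,\delta>-1$ may depend on $N$.*

| Case | Order | $A(n)$ | $C(n)$ | Squared eigenvalues, $0\le k\le N$ |
|---|---|---|---|---|
| Krawtchouk | $2N+1$ | $\alpha(N-n)$ | $(1-\alpha)n$ | $k$ |
| dual Hahn I | $2N+1$ | $(n+\gamma+1)(N-n)$ | $n(N+\delta+1-n)$ | $k(k+\gamma+\delta+1)$ |
| dual Hahn II | $2N+1$ | $(N+\delta-n)(N-n)$ | $n(n+\gamma)$ | $k(\gamma+\delta+1+2N-k)$ |
| dual Hahn III | $2N+2$ | $(n+\gamma+1)(N+\delta+1-n)$ | $n(N+1-n)$ | $(k+\gamma+1)(k+\delta+1)$ |

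The last three cases are the doubles of [18], and the first is the position matrix of the $\mathfrak{sl}(2|1)$ oscillator [11]. What is new is that there are no others, even when the eigenvectors are not required to be built from known polynomials.

## 7 Further applications: finite oscillators and spin chains

Let $M$ be as in Section 6. As in [18, Section 7], let $J_+$ be twice its lower triangular part and let $J_-=J_+^T$. Let $J_0$ be the traceless diagonal matrix with increasing unit steps, and put $P=\operatorname{diag}(1,-1,1,\dots)$. In the associated finite oscillator, $M$ is the position operator and $J_0$ is the Hamiltonian up to a constant.

The diagonal entries of $[J_+,J_-]$ are alternately $4(C(n)-A(n))$ and $4(A(n)-C(n+1))$. Hence

$$
[J_0,J_\pm]=\pm J_\pm,\qquad [J_+,J_-]=\varphi_1(J_0)+\varphi_2(J_0)P, \tag{7.1}
$$

where $\varphi_1$ and $\varphi_2$ are polynomials with coefficients polynomial in $N$. Conversely, summing the diagonal entries of a relation (7.1) leads back to (6.1). Condition (6.2) says exactly that both sequences of diagonal entries have degree at most 1 in $n$.

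**Proposition 7.** *The position operator of the oscillator (7.1) has closed form spectrum if and only if $\varphi_1$ and $\varphi_2$ have degree at most 1.*

So the form of the commutator found in [18], a linear combination of $J_0$, $J_0P$, $P$ and the identity, is forced by solvability alone.

Next, regard a polynomial family $T_N$ as the one-excitation Hamiltonian of an XX spin chain. Perfect state transfer between the two ends requires mirror symmetry and commensurable differences of eigenvalues [13]. The eigenvalues can then be written as $E_0+E_1m_k$, with rational $m_k$ of sum zero. The traces of $T_N$ and $T_N^2$ show that $E_0$ and $E_1^2$ lie in the field of coefficients. So Theorem 5 applies, however the transfer time depends on $N$. Mirror symmetry means $b_1=0$ in (2.1) and $\gamma=\delta$ in (2.2).

**Proposition 8.** *A polynomial family with perfect state transfer for all large $N$ is of Krawtchouk type with constant diagonal, or of dual Hahn type with $\gamma=\delta$.*

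These are the two types of chain introduced in [1].

## 8 Conclusion

For polynomial families, bounded algebraic degree of the eigenvalues already forces the hypergeometric structure that earlier classifications took as their starting point. The outcome is two families of Jacobi matrices and four families of two-diagonal matrices.

Three extensions are not covered by our proof. The first is to rational entries, which would include the Hahn and Racah matrices and their doubles. The second is to matrices without the truncation condition, such as the halves of the Sylvester–Kac matrix discussed in [7]. The third is to assume bounded degree only for infinitely many $N$.

## A Appendix: the Bohr–Sommerfeld rule

We prove Proposition 1 by integrating Gaussian wave packets along a closed orbit, a method used by Paul and Uribe [19]. We give the details because the identification with the period $\Pi$ is needed to all orders.

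At scale 1, the matrix $T=N^{-w(1)}T_N$ acts on functions of $x=nh$ by

$$
(T\psi)(x)=V(x+h)\psi(x+h)+B(x)\psi(x)+V(x)\psi(x-h),\qquad V=\sqrt U .
$$

Here $V=q^j\sqrt{u^*(x,q)}$ for an integer $j\ge0$ and a polynomial $u^*$. The polynomial $u^*(x,0)$ is non-zero, non-negative on $[0,1]$, and vanishes at 0 and 1. We treat $q$ and $h$ as independent, and put $h=q^2$ only at the end.

*The orbit.* Let $H(x,\theta)=B+2V\cos\theta$, with $\theta$ taken modulo $2\pi$. It is analytic in $(x,\theta,q)$ for small $q$ in the region $0<x<1$, $u^*(x,0)>0$. At $q=0$ it is not constant. Choose a regular value of it that is attained and that differs from the values of $B_1$ at the zeros of $u^*(x,0)$. The level set is compact in this region, so it contains a closed orbit.

This orbit belongs to an analytic family of closed orbits $H=\varepsilon$, depending on $(\varepsilon,q)$. Parametrize them by $\tau\in\mathbb R/2\pi\mathbb Z$ so that $(\dot x,\dot\theta)=c\,(H_\theta,-H_x)$, with $c>0$ independent of $\tau$. Then $\theta(\tau+2\pi)=\theta(\tau)+2\pi\nu$ for an integer $\nu$. The action
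$$\sigma=-\frac1{2\pi}\oint x\,d\theta$$
satisfies $\partial_\varepsilon\sigma=\pm c\ne0$. So we use $(\sigma,q)$ as parameters, near a point $(\sigma_0,0)$ with $\sigma_0$ rational.

*The quasimode.* Let $\dot S=\theta\dot x$, and put

$$
\Phi(x,\tau)=S(\tau)+\theta(\tau)\big(x-x(\tau)\big)+\tfrac i2\big(x-x(\tau)\big)^2,\qquad \psi(x)=\int_0^{2\pi}e^{i\Phi/h}\alpha(\tau)\,d\tau ,
$$

with a periodic amplitude $\alpha$. We have

$$
\Phi_\tau=(\dot\theta-i\dot x)\big(x-x(\tau)\big),\qquad \Phi(x,\tau+2\pi)=\Phi(x,\tau)+2\pi(\sigma+\nu x). \tag{A.1}
$$

So the integrand is periodic when $x=nh$ and $\sigma=kh$ with integers $n,k$.

Write $(T-\varepsilon)e^{i\Phi/h}=\mathcal R\,e^{i\Phi/h}$. The function $\mathcal R(x,\tau,h)$ is analytic, and periodic in $\tau$. At $h=0$ it equals $H\big(x,\theta+i(x-x(\tau))\big)-\varepsilon$. This is divisible by $\Phi_\tau$, and the quotient equals $-1/c$ at $x=x(\tau)$.

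Since $\dot\theta-i\dot x\neq0$, any amplitude can be written as $f(x,\tau)=f(x(\tau),\tau)+\Phi_\tau f_1$. Modulo total $\tau$-derivatives of the integrand, $\Phi_\tau f_1$ may be replaced by $ih\,\partial_\tau f_1$. By iteration, $\mathcal R\alpha$ is replaced by
$$h(\mathcal L_0+h\mathcal L_1+\cdots)\alpha,\qquad \mathcal L_0=-\frac ic\,\partial_\tau+l_0(\tau),$$
where the $\mathcal L_i$ are differential operators in $\tau$ with periodic analytic coefficients.

We solve $(\mathcal L_0+h\mathcal L_1+\cdots)\alpha=e\alpha$ in formal series $\alpha=\sum h^i\alpha_i$ and $e=\sum h^ie_i$. Take for $e_0$ the mean of $l_0$. Then $\alpha_0$ is periodic and has no zeros. Each later equation has the form
$$(\mathcal L_0-e_0)\alpha_i=e_i\alpha_0+\text{known terms}.$$
It has a periodic solution for exactly one $e_i$, as one sees after dividing by $\alpha_0$. All coefficients are holomorphic in $(\tau,\sigma,q)$ in a fixed complex neighbourhood. Put $\Lambda=\varepsilon+he$.

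Truncate $\alpha$ and $e$ at order $J$, and cut $\psi$ off outside a fixed small neighbourhood of the projection of the orbit. The cut-off causes an exponentially small error. So $\|(T-\Lambda)\psi\|=O(h^J)$ in $\ell^2$, uniformly in $(\sigma,q)$.

To bound $\|\psi\|$ from below, pair $\psi$ with one packet $e^{i\Phi(\cdot,\tau_0)/h}$, which has norm $O(h^{-1/4})$. By Poisson summation, the inner product of the packets at $\tau$ and $\tau_0$ is exponentially small unless $\tau$ is near $\tau_0$. There it equals, up to exponentially small terms,

$$
\sqrt{\pi/h}\,\exp\Big(-\frac{(x(\tau)-x(\tau_0))^2+(\theta(\tau)-\theta(\tau_0))^2+O(|\tau-\tau_0|^3)}{4h}\Big).
$$

Its integral against $\alpha$ is bounded away from zero, so $\|\psi\|\ge\text{const}\cdot h^{1/4}$. Since $T$ is symmetric, it has an eigenvalue within $O(h^{J-1/4})$ of the truncated $\Lambda$. Put $h=q^2$, expand in $q$, and let $J$ tend to infinity slowly with $N$. This proves part 1.

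*The period.* Fix a small $q>0$. On the orbit, $\dot x=-2cV\sin\theta$ vanishes at exactly two points, and simply. They project to the endpoints of an interval, and these endpoints are simple zeros of $(\varepsilon-B)^2-4U$. If $\tau$ runs over a period with a small fixed imaginary part, then $x(\tau)$ runs once around this interval. The two signs of the imaginary part give the two branches of $y$.

On this path $\Phi_{\tau\tau}=-\dot x(\dot\theta-i\dot x)\ne0$ at $x=x(\tau)$. The formal stationary phase expansion of $\int e^{i\Phi/h}\alpha\,d\tau$ at this critical point is

$$
\Psi(x(\tau))=e^{iS(\tau)/h}\,\Phi_{\tau\tau}^{-1/2}\big(\alpha_0(\tau)+O(h)\big),
$$

up to a factor depending only on $h$. Formal stationary phase annihilates total derivatives and commutes with shifts of $x$. Hence $(T-\Lambda)\Psi=0$. It follows that $z(x)=V(x+h)\Psi(x+h)/\Psi(x)$ is the solution of (3.1) with $\Lambda$ in place of $\varepsilon$.

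By (A.1), one circuit multiplies $\Psi$ by $\pm e^{2\pi i(\sigma+\nu x)/h}$. So $f=\partial_\sigma\log\Psi$, taken at fixed $x$, increases by $2\pi i/h$, and its $x$-derivatives are single valued. Therefore

$$
\partial_\sigma\Lambda\oint g\,dx=\oint\partial_\sigma\log z\,dx=\oint\big(f(x+h)-f(x)\big)dx=h\oint f'\,dx=2\pi i .
$$

Now deform the path to a cycle independent of $q$. If $j=0$, this is a loop around the limiting interval. If $j>0$, the interval shrinks to a simple zero of $\varepsilon-B_1$. We then take a small circle around that zero, with the branch of $y$ that tends to $\varepsilon-B_1$. The coefficients of the powers of $h$ in the identity are now holomorphic near $q=0$, so the identity extends to $q=0$. Putting $h=q^2$ proves part 2, the sign being that of the orientation.

## References

1. Albanese C., Christandl M., Datta N., Ekert A., Mirror inversion of quantum states in linear registers, *Phys. Rev. Lett.* **93** (2004), 230502.
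2. Askey R., Evaluation of Sylvester type determinants using orthogonal polynomials, in *Advances in Analysis*, World Scientific, 2005, 1–16.
3. Chalykh O.A., Veselov A.P., A remark on rational isochronous potentials, *J. Nonlinear Math. Phys.* **12** (2005), suppl. 1, 179–183.
4. Chu W., Wang X., Eigenvectors of tridiagonal matrices of Sylvester type, *Calcolo* **45** (2008), 217–233.
5. Clement P.A., A class of triple-diagonal matrices for test purposes, *SIAM Rev.* **1** (1959), 50–52.
6. Crampé N., Morey L., Vinet L., Zaimi M., Contiguity relations for finite families of orthogonal polynomials in the Askey scheme, arXiv:2504.20802.
7. Dyachenko A., Tyaglov M., Linear differential operators with polynomial coefficients generating generalised Sylvester–Kac matrices, arXiv:2104.01216.
8. Etingof P., Varchenko A., $p$-curvature of periodic pencils of flat connections, arXiv:2401.05652.
9. Holtz O., Evaluation of Sylvester type determinants using block-triangularization, in *Advances in Analysis*, World Scientific, 2005, 395–405.
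10. Huber A., Wüstholz G., *Transcendence and Linear Relations of 1-Periods*, Cambridge Tracts in Mathematics 227, Cambridge University Press, 2022.
11. Jafarov E.I., Van der Jeugt J., A finite oscillator model related to $\mathfrak{sl}(2|1)$, *J. Phys. A* **45** (2012), 275301.
12. Kac M., Random walk and the theory of Brownian motion, *Amer. Math. Monthly* **54** (1947), 369–391.
13. Kay A., Perfect, efficient, state transfer and its application as a constructive tool, *Int. J. Quantum Inf.* **8** (2010), 641–676.
14. Koekoek R., Lesky P.A., Swarttouw R.F., *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.
15. Kontsevich M., Odesskii A., $p$-Determinants and monodromy of differential operators, arXiv:2009.12159.
16. Leonard D.A., Orthogonal polynomials, duality and association schemes, *SIAM J. Math. Anal.* **13** (1982), 656–663.
17. Masser D., Rational values of the Riemann zeta function, *J. Number Theory* **131** (2011), 2037–2046.
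18. Oste R., Van der Jeugt J., Doubling (dual) Hahn polynomials: classification and applications, *SIGMA* **12** (2016), 003, arXiv:1507.01821.
19. Paul T., Uribe A., A construction of quasi-modes using coherent states, *Ann. Inst. H. Poincaré Phys. Théor.* **59** (1993), 357–381.
20. Sylvester J.J., Théorème sur les déterminants, *Nouv. Ann. Math.* **13** (1854), 305.
21. Wüstholz G., Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, *Ann. of Math.* **129** (1989), 501–517.
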